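# Traces of high powers of non-Hermitian random matrices: from Gaussian to stable fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nourdin and Peccati showed that the traces of fixed powers of an $N\times N$ matrix with real i.i.d. entries are jointly Gaussian in the limit, with an error $O(N^{-1/4})$ on smooth test functions. We let the exponents grow with $N$. Under one finite moment of order larger than six, the multidimensional central limit theorem holds up to the exponent $(1+o(1))\sqrt{N\log N}$. This threshold is sharp: at $c\sqrt{N\log N}$ with $c>1$, the limit is a universal stable law of index $2/c$. When all moments are finite, we also obtain the optimal error $k^{3/2}/N$ for exponents between $2$ and $k=O(\sqrt N)$. Discrete entries are allowed throughout.

**Key words:** Central limit theorems; Non-Hermitian random matrices; Rates of convergence; Stable laws; Universality.

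**Mathematics Subject Classification:** 60B20; 60E07; 60F05.

## 1 Introduction

### 1.1 Overview and main results

Let $X$ be a real random variable with $E(X)=0$ and $E(X^2)=1$. Let $X_N=(X_{ab}/\sqrt N)_{a,b\le N}$, where the $X_{ab}$ are independent copies of $X$. Nourdin and Peccati [NP, Theorem 1.1] considered fixed exponents $k_1<\dots<k_m$ and entries with moments of all orders. They proved that the centred traces of the matrices $X_N^{k_j}$ converge to independent Gaussian variables with variances $k_j$, at rate $O(N^{-1/4})$ on smooth test functions.

We determine how fast the exponents may grow, which law replaces the Gaussian past the threshold, and the true order of the error. Let $\Phi$ be the standard normal distribution function. For large $N$, set

$$\mu_k=\mathbf 1_{\{k\text{ even}\}},\qquad x_N=(\log N-2\log\log N-\log2\pi)^{1/2},$$

$$\sigma_N(k)^2=\frac{2N}{k}\sinh\frac{k^2}{2N},\qquad \beta_N(k)^2=\sigma_N(k)^2\,\Phi\Big(x_N-\frac k{\sqrt N}\Big).$$

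**Theorem 1.1.** *Assume that $E|X|^q<\infty$ for some $q>6$. Fix $m\ge1$, let $1\le k_1<\dots<k_m$ be integers that may depend on $N$, and let $\mathbf Z$ be a standard Gaussian vector in $\mathbb R^m$.*

(i) *If $\limsup k_m/\sqrt{N\log N}\le1$, then*
$$\Big(\frac{\operatorname{Tr}(X_N^{k_j})-\mu_{k_j}}{\beta_N(k_j)}\Big)_{j\le m}\xrightarrow{\rm Law}\mathbf Z. \tag{1.1}$$

(ii) *If $k/\sqrt{N\log N}\to c\in(1,\infty)$, then $(\operatorname{Tr}(X_N^k)-\mu_k)/\beta_N(k)$ converges in law to the symmetric stable variable $S_c$ given by*
$$E\,e^{i\xi S_c}=\exp\Big(-\frac{\Gamma(1-1/c)}{2\,\Gamma(1+1/c)}\big(c(c-1)\xi^2\big)^{1/c}\Big). \tag{1.2}$$

(iii) *Assume that all moments of $X$ are finite and that $k_m\le L\sqrt N$. Put $\tilde\mu_k=\mu_k+\mathbf 1_{\{k=3\}}E(X^3)/\sqrt N$. If $\varphi\in C^3(\mathbb R^m)$ and its derivatives of order at most three are bounded by $B$, then*
$$\Big|E\,\varphi\Big(\Big(\frac{\operatorname{Tr}(X_N^{k_j})-\tilde\mu_{k_j}}{\sigma_N(k_j)}\Big)_{j\le m}\Big)-E\,\varphi(\mathbf Z)\Big|\le C\Big(\frac{k_m^{3/2}}N+\frac{\mathbf 1_{\{k_1=1\}}}{\sqrt N}\Big). \tag{1.3}$$
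*The constant $C$ depends only on $B,L,m$ and the law of $X$. Neither term can be improved in general. The first is attained by Gaussian entries and exponents $(k,2k)$, for every $k\le L\sqrt N/2$. The second is attained whenever $k_1=1$ and $E(X^3)\ne0$.*

**Remark 1.2.**

1. For $k=o(\sqrt N)$ one has $\beta_N(k)\sim\sigma_N(k)\sim\sqrt k$. By the convergence of types, no affine normalization gives a nondegenerate Gaussian limit in the setting of (ii). The constant $1$ in (i) is therefore sharp.
2. For fixed exponents, (1.3) replaces $N^{-1/4}$ by $N^{-1}$, or by $N^{-1/2}$ if $k_1=1$. The rate $N^{-1/4}$ now holds uniformly for $k_m\le L\sqrt N$.
3. We do not claim that the condition $q>6$ is optimal. For $k\gg\sqrt{N\log N}$ we prove only Corollary 1.3 below.

### 1.2 Discussion

**1.** For a fixed test function, the fluctuations of linear statistics are well understood. Analytic functions are treated in [RS, OR], and non-analytic ones, for real entries, in [CES1]. The characteristic polynomial outside the unit disk converges under a second moment alone [BCG]. The mesoscopic theorem of [CES2] concerns the bulk. These results do not cover $z\mapsto z^k$ with $k$ of order $\sqrt N$ or larger, which varies on the scale of the eigenvalue spacing along the whole edge.

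**2.** The closest work on growing exponents that we know is by Seleznova and Dörnemann [SD]; see also Dubach [Du]. For *complex Gaussian* entries and $p\ge2$, it is shown in [SD] that the normalized $2p$-th absolute moment of the trace has its Gaussian limit exactly when $k^2/N-(\log N-\log\log N)/p\to-\infty$. In that model, the method of moments thus gives a central limit theorem for $k=o(\sqrt{N\log N})$ and no further. Theorem 1.1 goes beyond this range and is universal.

**3.** Rates for fixed powers of rotationally invariant matrices were obtained by Stein's method in [MM]. For Wigner matrices, Bao and He [BH] found a dichotomy between $N^{-1/2+\varepsilon}$ and $N^{-1+\varepsilon}$ in the Kolmogorov distance. The two terms of (1.3) reflect the same effect of the diagonal entries.

**4.** The number $x_N$ comes from the Gumbel law for the spectral radius. That law is due to Rider and Sinclair [RSi] for real Gaussian entries; see [CEX] for universality with complex entries. The transition from (i) to (ii) parallels the one known for sums of *independent* random exponentials [BKL, BBM, KK].

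**5.** Several devices below are borrowed. Self-consistent comparison along a mixture of entry laws comes from Knowles and Yin [KY], and smooth cut-offs in a Lindeberg argument from Tao and Vu [TV]. The reduction of pairings to diagrams is in the spirit of Feldheim and Sodin [FS]. Hilbert–Schmidt estimates of the Pfaffian kernel are used in [RSi], and recursions along the Schur form in [CM, BD].

### 1.3 Proof of Theorem 1.1: the strategy

Write $G=G_N$ for the matrix $X_N$ with standard Gaussian entries. The proof has three parts.

**I.** Section 2 compares $X_N$ with $G$. We introduce a family of quantities that controls both the derivatives of the traces and its own derivatives. This family then has to be estimated for $G$ only.

**II.** Sections 3 and 4 prove the limit theorems for $G$. We use Wick's formula and integration by parts for $k=o(\sqrt{N\log N})$, and the Pfaffian structure of the spectrum beyond that.

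**III.** Section 5 proves the estimates required by Part I when $k$ is of order $\sqrt{N\log N}$. High moments are then dominated by rare outliers, so we condition on the spectrum.

Section 6 refines Part I to obtain (1.3).

### 1.4 An application to the critical window

**Corollary 1.3.** *Assume that $E|X|^q<\infty$ for some $q>6$. Let $k=k(N)\ge1$ be any sequence with $k/\sqrt N-\sqrt{\log N}\to s\in[-\infty,\infty]$. Then*
$$\frac{\operatorname{Tr}(X_N^k)-\mu_k}{\sigma_N(k)}\xrightarrow{\rm Law}\mathscr N(0,\Phi(-s)).$$
*In particular, the limit is standard Gaussian if and only if $s=-\infty$.*

Throughout, $N$ is large, $\ell=\sqrt{\log N}$, $\bar\Phi=1-\Phi$, and $\mathbb D$ is the closed unit disk. The abbreviation "w.h.p." means "with probability tending to one". Constants $C$ do not depend on $N$.

## 2 Main tool: universality for growing exponents

For a real $N\times N$ matrix $M$, put
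$$V(w)=M(I-wM)^{-1},\qquad R(w)=(I-wM)^{-1}=I+wV(w).$$
Given an integer $l$ and a list $\mathbf e=((a_1,b_1),\dots,(a_r,b_r))$, define the Taylor coefficient
$$Y_{l,\mathbf e}=[w^l]\prod_{i=1}^r wV_{a_ib_i}(w)=\sum_{\substack{j_1+\dots+j_r=l\\ j_i\ge1}}\ \prod_{i=1}^r(M^{j_i})_{a_ib_i}.$$
For $r=0$ this equals $\mathbf 1_{\{l=0\}}$.

Let $k_1<\dots<k_m=O(\sqrt{N\log N})$ and $\beta_j\ge\sqrt{k_j}/2$. Set
$$F(M)=\big((\operatorname{Tr}(M^{k_j})-\mu_{k_j})/\beta_j\big)_{j\le m},\qquad v=\sqrt{k_m/N}.$$
Consider two conditions on the Gaussian matrix $M=G$.

- **(H1)** For each $\varepsilon>0$ there are a constant $D>0$ and radii $\varrho\le1$ with $\varrho^{-k_m}\le N^D$ such that, w.h.p., $V(w)$ exists and $\max_{a,b}|V_{ab}(w)|\le N^\varepsilon v$ for all $|w|\le\varrho$.
- **(H2)** For each $\varepsilon>0$, $r\ge1$ and $j\le m$, w.h.p. $|Y_{l,\mathbf e}|\le N^\varepsilon(\beta_j/k_j)v^r$ for all $l\le k_j$ and all lists $\mathbf e$ of length $r$.

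**Theorem 2.1.** *Assume (H1), (H2), and $E|X|^q<\infty$ for some $q>6$. Then $E\varphi(F(X_N))-E\varphi(F(G))\to0$ for every $\varphi\in C_b^3(\mathbb R^m)$. Moreover, for some constant $D$, the spectral radius of $X_N$ is at most $N^{D/k_m}$ w.h.p.*

### 2.1 Control variables

Fix $0<\varepsilon\le10^{-3}$ and take $D,\varrho$ from (H1). Choose $u$ with $N^{4\varepsilon}v\le u\le N^{-1/6-3\varepsilon}$, and put
$$T=N^{1/2-3\varepsilon}u,\qquad \theta_\nu=N^{\varepsilon-1/2}u^{1-\nu}\quad(\nu=0,1,2).$$
Since $v\ge N^{-1/2}$,
$$T\ge N^\varepsilon,\qquad T\theta_2=N^{-2\varepsilon},\qquad N^2\theta_0^3+N\theta_1^3+\theta_2^3\le3N^{-6\varepsilon}. \tag{2.1}$$

Let $n_0=\lceil(D+1)/\varepsilon\rceil$. The *control variables* $Z=Z(M)$ are:

- the quantities $V_{ab}(w)/u$, with $w$ in a fixed $N^{-3}$-net of $\{|w|\le\varrho\}$ of size $O(N^6)$;
- the quantities $(k_j/\beta_j)N^{-\varepsilon n}u^{-r}Y_{k_j-n,\mathbf e}$, with $\mathbf e$ of length $r$ and $1\le r\le n\le n_0$.

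Let $I_Z$ be the set of matrix indices appearing in $Z$. Fix an integer $p\ge2$ such that there are at most $N^{2p\varepsilon/3}$ control variables, and define
$$\Psi=\sum_Z|Z|^{2p},\qquad\Lambda=\Psi^{1/(2p)}.$$
These are continuous functions of $M$ with values in $[0,\infty]$, and $\Psi$ is smooth where it is finite. By (H1) and (H2), $\Lambda(G)\le1$ w.h.p.

Write $\partial_{cd}$ for the derivative with respect to $x_{cd}=\sqrt NM_{cd}$.

**Lemma 2.2.** *Suppose that all $|Z(M)|$ are bounded by a constant $K$. Then $V$ exists and $|V_{ab}|\le Cu$ on the whole disk $|w|\le\varrho$, and*
$$|Y_{k_j-n,\mathbf e}|\le C_n(\beta_j/k_j)N^{\varepsilon n}u^r\qquad(n\ge1,\ 0\le r\le n). \tag{2.2}$$
*Furthermore, for $i=1,2,3$,*
$$|\partial_{cd}^iZ|\le C\theta_\nu^i,\qquad\text{where }\nu=\nu(Z,c,d)=2-|\{c,d\}\setminus I_Z|. \tag{2.3}$$
*The bound (2.3) also holds for the components of $F$, with $I_Z$ replaced by $\emptyset$.*

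*Proof.* At the net points, $\|V(w)\|\le KNu$. The identity $V(w')=V(w)(I-(w'-w)V(w))^{-1}$ then gives the first claim.

For $1\le r\le n\le n_0$, (2.2) is part of the assumption. For $r=0$, the left side vanishes unless $k_j=n$, and then $k_j/\beta_j\le2\sqrt n$. For $n>n_0$, Cauchy's inequality gives $|Y_{k_j-n,\mathbf e}|\le N^D(Cu)^r$, which suffices by the choice of $n_0$.

Next,
$$\partial_{cd}^i(wV_{ab})=i!\,N^{-i/2}w^iR_{ac}R_{dc}^{i-1}R_{db},\qquad \partial_{cd}^i\operatorname{Tr}(M^k)=(i-1)!\,kN^{-i/2}[w^{k-i}]R_{dc}^i. \tag{2.4}$$
Let $a,b\in I_Z$, and expand $R=I+wV$ in the first formula. Each term has at most $i+1$ factors $wV$. It has exactly $i+1$ if $\nu=0$, and at least one if $\nu=1$. So in all cases it has at least $1+(1-\nu)i$. This proves (2.3) for control variables of the first kind.

By Leibniz's rule, $N^{i/2}\partial_{cd}^iY_{k_j-n,\mathbf e}$ is therefore a sum of boundedly many terms $Y_{k_j-n-i,\mathbf e'}$, with lengths $r+(1-\nu)i\le r'\le r+i$. Now (2.2) gives (2.3) for the second kind. The claim on $F$ follows from (2.2) and the second formula in (2.4). □

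Let $M_{cd}[x]$ be the matrix $M$ with $x_{cd}$ replaced by $x$. Call $\{M_{cd}[x]:|x|\le T\}$ a *segment*. By (2.1), (2.3) and continuity, we have the following stability property.

> **(S)** If a segment contains a point where $\Lambda\le K$, then along it each $Z$ varies by $O(N^{-2\varepsilon})$, and $\Lambda$ varies by $o(1)$.

**Lemma 2.3.** *Let $f=\varphi(F)\chi(\Psi)$, where $\varphi\in C_b^3$ and $\chi$ is smooth with compact support. Then $\|\partial_{cd}^if\|_\infty\le CT^{-i}$ for $i\le3$. Moreover, for every $M$,*
$$\sum_{c,d}\mathbf 1_{\{|x_{cd}|\le T\}}\sup_{|x|\le T}|\partial_{cd}^3f(M_{cd}[x])|\le CN^{-3\varepsilon}. \tag{2.5}$$

*Proof.* On the support of $f$, Hölder's inequality gives $\sum|Z|^{2p-3}\le CN^\varepsilon$. Hence $|\partial_{cd}^i\Psi|\le CN^\varepsilon\theta_2^i\le CT^{-i}$ there for $i=1,2,3$, and the first claim follows.

Only segments that contain $M$ and meet the support of $f$ contribute to (2.5). Suppose there is one. By (S), on all such segments $|Z|\le\bar Z:=|Z(M)|+CN^{-2\varepsilon}$. Also $\sum\bar Z^{2p}\le C$, so $\sum\bar Z^{2p-3}\le CN^\varepsilon$. Define
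$$\Theta_{cd}^3=N^{2\varepsilon}\sum_Z\bar Z^{2p-3}\theta_{\nu(Z,c,d)}^3.$$
On these segments, Hölder's inequality gives
$$|\partial_{cd}^i\Psi|\le C\sum_Z\bar Z^{2p-3}\theta_{\nu(Z,c,d)}^i\le C\Theta_{cd}^i\qquad(i=1,2,3).$$
Thus $|\partial_{cd}^3f|\le C(\Theta_{cd}^3+\theta_0^3+\mathbf 1_{\{c=d\}}\theta_1^3)$. For each $Z$, there are $O(N^{2-\nu})$ pairs $(c,d)$ with a given value of $\nu$. Summing and using (2.1) proves (2.5). □

### 2.2 Proof of Theorem 2.1

For $s\in[0,1]$, let $\sqrt NM^s$ have independent entries with law $(1-s)\mathscr N(0,1)+s\,\mathrm{Law}(X)$. For bounded $f$,
$$\frac d{ds}Ef(M^s)=\sum_{c,d}\big(Ef(M^s_{cd}[X])-Ef(M^s_{cd}[g])\big),$$
where $X$ and $g\sim\mathscr N(0,1)$ are independent of $M^s$.

Expand to second order at $x=0$. The polynomial parts cancel, because the first two moments agree. Bounding the remainder separately for $|x|\le T$ and $|x|>T$ gives
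$$\Big|\frac d{ds}Ef(M^s)\Big|\le C\sum_{c,d}E\sup_{|x|\le T}\frac{|\partial_{cd}^3f(M^s_{cd}[x])|}{(1+|x|)^{q-3}}+CN^2T^{-q}\max_{0\le i\le2;\,c,d}T^i\|\partial_{cd}^if\|_\infty. \tag{2.6}$$
The supremum does not depend on $x_{cd}$. We may therefore insert $\mathbf 1_{\{|x_{cd}|\le T\}}$ in the expectation, at the cost of a factor $2$.

Take $u=N^{-1/6-3\varepsilon}$, so that $T=N^{1/3-6\varepsilon}$, with $\varepsilon$ small enough that $N^2T^{-q}\to0$. Let $\chi(\Psi)\in[0,1]$ equal $1$ for $\Lambda\le1$ and $0$ for $\Lambda\ge2$. Lemma 2.3 and (2.6) give $Ef(X_N)-Ef(G)\to0$.

The choice $\varphi=1$ shows that $E\chi(\Psi(X_N))\to1$. The cut-off can therefore be removed, which proves the first claim. It also shows that $\Lambda(X_N)\le2$ w.h.p. By Lemma 2.2, the spectral radius of $X_N$ is then at most $1/\varrho\le N^{D/k_m}$. □

## 3 Gaussian fluctuations below the critical scale

### 3.1 Combinatorial bounds on pairings

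Represent a product of $t$ entries of positive powers of $G$ by $t$ directed paths, of total length $2n\le N$. We use two settings. Either all endpoints are *pinned* to prescribed indices, or they are glued in pairs, forming *special corners* whose index is summed.

A Wick pairing of the edges identifies heads with heads and tails with tails. A resulting vertex is *free* if it contains no pinned endpoint. A *run* is a maximal sequence of pairs $\{e,e'\},\{e+1,e'+1\},\dots$, where $e+1$ follows $e$ on its path. If there are $s$ runs, then $n-s$ vertices lie inside runs. Let $\mathsf v$ be the number of other free vertices. The pairing has weight
$$N^{-g},\qquad g=s-\mathsf v.$$
Wick's formula sums these weights over the pairings compatible with the pinned indices. We shall use the following observation.

> **(V)** A free vertex that is not inside a run and contains no special corner carries at least four of the $2s$ ends of runs.

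Indeed, such a vertex has as many incoming as outgoing pairs. With only one of each, it would lie inside a run.

Now divide the paths into *groups*. Prescribe the total length of each group, and let the individual lengths vary. The runs are the edges of a multigraph on the groups. Define the *rank* of the pairing as the number of groups minus the number of components without a loop. The rank is at least half the number of groups.

**Lemma 3.1.** *Fix nonnegative integers $\rho,g_0,s_0$. The pairings of rank at least $\rho$ with $g\ge g_0+(s-s_0)_+/2$ have total weight at most*
$$Cn^{s_0-\rho}N^{-g_0}e^{Cn^2/N}.$$

*Proof.* Shrink each run to a single pair. This gives a reduced pairing of $t$ paths of total length $2s$, with the same $g$. There are at most $(2s)^t$ choices for the reduced path lengths.

For each choice, apply Wick's formula in dimension $s$, with all pinned indices equal to $1$. It gives $\sum s^{-g}\le s^tE\|G_s\|^{2s}\le C^s$. Hence there are at most $C^ss^g$ reduced pairings with given $s$ and $g$.

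The original pairing is determined by the reduced one and the lengths of the runs. Choose a spanning forest of the multigraph, together with one loop in each component that has one. The lengths of these runs are determined by the remaining lengths and the group totals. If the rank is $\rho'\ge\rho$, this leaves at most $\binom n{s-\rho'}\le C^sn^{s-\rho}s^{-s}$ choices.

Since $s\le N/2$, summing over $g$ bounds the total weight by
$$\sum_{s\ge1}C^sn^{s-\rho}s^{-s}(s/N)^{g_0+(s-s_0)_+/2}\le Cn^{s_0-\rho}N^{-g_0}\Big(1+\sum_{i\ge1}\Big(\frac{Cn}{\sqrt{iN}}\Big)^i\Big).$$
The last bracket is at most $Ce^{Cn^2/N}$. □

Put $B_{ij}=\sum_{a,b}(G^i)_{ab}(G^j)_{ab}$.

**Proposition 3.2.** *Fix $p,r\ge1$. For $1\le k\le N^{2/3}$, $0\le i,j<k$, and $\mathbf e$ of length $r$,*
$$\|Y_{k,\mathbf e}(G)\|_{2p}\le Ck^{-1/2}(k/N)^{r/2}e^{Ck^2/N},\qquad\|\operatorname{Tr}(G^k)\|_{2p}\le C\sqrt k\,e^{Ck^2/N}, \tag{3.1}$$
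$$\Big\|B_{ij}-\mathbf 1_{\{i=j\}}\frac{N\sigma_N(i+1)^2}{i+1}\Big\|_2\le Ck^{3/2}e^{Ck^2/N}, \tag{3.2}$$
$$\Big\|\sum_{i+j=k-2}B_{ij}-N\mu_k\Big\|_2\le Ck^2e^{Ck^2/N}. \tag{3.3}$$

*Proof.* We omit the factor $e^{Ck^2/N}$ from the bounds.

*Step 1: proof of (3.1).* With pinned endpoints, each vertex is a cycle or a chain of corners. So exactly $t$ vertices are not free, and each of them carries an end of a run. By (V), $4\mathsf v+t\le2s$. Hence we may take
$$g_0=s_0=t/2\qquad\text{(pinned paths)}. \tag{3.4}$$
For a product of $t$ traces, each vertex outside the runs carries at least two ends, and at most $t$ vertices contain a special corner. Thus $\mathsf v\le s$ and $4\mathsf v-2t\le2s$. Hence we may take
$$g_0=0,\quad s_0=t\qquad\text{(traces)}. \tag{3.5}$$
In each $2p$-th moment, take the $2p$ factors as groups. Lemma 3.1 with $\rho=p$ gives (3.1).

*Step 2: variances.* Terms with $i=0$ or $j=0$ are constants or traces, and are covered by Step 1. Otherwise $B_{ij}$ is a polygon made of two paths, with two special corners. A variance is a sum over the pairings that connect two polygons. Euler's inequality $\mathsf v-s+2\le2$ gives $g\ge0$. We take the four paths as groups for (3.2), and the two polygons as groups for (3.3).

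Suppose that every run joins the two polygons. Then no vertex carries just one end, so $4\mathsf v-8\le2s$ and we may take $s_0=4$. The ranks are at least $2$ and $1$, respectively. The contributions are $O(k^2)$ and $O(k^3)$.

Suppose that some run stays in one polygon. We still have $4\mathsf v-12\le2s$, so we may take $s_0=6$. For (3.3) the rank is $2$, which gives $O(k^4)$. For (3.2) the rank is at least $3$, which gives $O(k^3)$. Indeed, two loopless components would have to be the two polygons, contradicting connectedness.

*Step 3: means.* For one polygon, $4\mathsf v-6\le2s$. The pairing with $s=1$ exists only when $i=j$, and it has weight $N$. All other pairings satisfy $g\ge(s-3)_+/2$, since $g$ is an integer. With a single group, their total weight is $O(k^2)$. This proves (3.3).

For (3.2), a pairing with a run inside one path has rank $2$, so these pairings contribute $O(k)$. The remaining pairings require $i=j$. They form the Wick expansion of $E\|\mathcal Z^i\|_{HS}^2$, where $\mathcal Z$ is the complex Ginibre matrix with entry variance $1/N$. Put $l=i+1$. Gaussian integration by parts and Ginibre's determinantal formula give the known identity (see also [SD, Proposition 2.1])
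$$\frac lN E\|\mathcal Z^{l-1}\|_{HS}^2=E|\operatorname{Tr}(\mathcal Z^l)|^2=\sum_{a=1}^l\prod_{b=1}^l\Big(1+\frac{b-a}N\Big).$$
Expanding the logarithms of the products, the right side equals
$$\frac{\sinh(l^2/2N)}{\sinh(l/2N)}\big(1+O(l^3/N^2)\big)=\sigma_N(l)^2\big(1+O(l^3/N^2)\big).$$
This proves (3.2). □

**Lemma 3.3.** *For each $\varepsilon>0$ there is a constant $D_0$ with the following property. If $D_0\ell/\sqrt N\le\eta\le1$ and $M=G$, then with probability at least $1-N^{-10}$, for all $|w|\le e^{-\eta}$, the matrix $V(w)$ exists and*
$$\max_{a,b}|V_{ab}(w)|\le N^\varepsilon(N\eta)^{-1/2},\qquad|\operatorname{Tr}V(w)|\le N^\varepsilon/\eta.$$

*Proof.* Fix $p$ large in terms of $\varepsilon$. Let $K=\lfloor c_pN\eta\rfloor$ with $c_p$ small, and put $V^K(w)=\sum_{j=1}^Kw^{j-1}G^j$. Lemma 3.1 with one group and (3.4) give
$$E|V^K_{ab}(w)|^{2p}\le CN^{-p}\sum_{n\le pK}n^{p-1}e^{-2n\eta+Cn^2/N}\le C(N\eta)^{-p}.$$
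In the same way, (3.5) gives $E|\operatorname{Tr}V^K(w)|^{2p}\le C\eta^{-2p}$.

If $P$ is a polynomial of degree less than $N$, the supremum of $|P|^{2p}$ on a disk is at most $pN$ times its mean on the boundary. Markov's inequality therefore gives the required uniform bounds for $V^K$, with $\varepsilon/2$ in place of $\varepsilon$.

By (3.1), $E\|e^{-K\eta}G^K\|_{HS}^2\le CNe^{-K\eta}\le N^{-100}$ if $D_0$ is large. We conclude using $V=V^K(I-w^KG^K)^{-1}$. □

Taking $\eta=\max(1/k_m,D_0\ell/\sqrt N)$ proves (H1). Also, (3.1) and Markov's inequality prove (H2) for every $j$ with $k_j=o(\sqrt{N\log N})$, with probability $1-O(N^{-10})$.

### 3.2 Normal approximation

Write $\|\varphi\|_*=\sup_x(|\nabla\varphi(x)|+|\nabla^2\varphi(x)|)/(1+|x|)^3$.

**Proposition 3.4.** *Let $\beta_j=\sigma_N(k_j)$ and $k_m\le N^{2/3}$. For $\varphi\in C^2(\mathbb R^m)$,*
$$|E\varphi(F(G))-E\varphi(\mathbf Z)|\le C\|\varphi\|_*\,\frac{k_m^{3/2}}N\,e^{Ck_m^2/N}.$$
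*In particular, the error tends to zero if $\|\varphi\|_*<\infty$ and $k_m=o(\sqrt{N\log N})$.*

*Proof.* By homogeneity, $k\operatorname{Tr}(G^k)=\sum_{a,b}x_{ab}\partial_{ab}\operatorname{Tr}(G^k)$. Gaussian integration by parts and (2.4) give, for $C^1$ functions $\psi$ with polynomially bounded gradient,
$$E[F_j\psi(F)]=E[\alpha_j\psi(F)]+\sum_iE[\Gamma_{ji}\partial_i\psi(F)],$$
where
$$\alpha_j=\frac1{\beta_j}\Big(\frac1N\sum_{a+b=k_j-2}B_{ab}-\mu_{k_j}\Big),\qquad\Gamma_{ji}=\frac{k_iB_{k_j-1,k_i-1}}{N\beta_i\beta_j}.$$
Since $\beta_j^2\ge k_j$, Proposition 3.2 yields, for $i\le j$,
$$\|\alpha_j\|_2+\|\Gamma_{ji}-\delta_{ij}\|_2\le Ck_m^{3/2}N^{-1}e^{Ck_m^2/N}.$$

Take $\mathbf Z$ independent of $G$, and replace the coordinates in the order $m,m-1,\dots,1$. The derivative in $s$ of
$$E\varphi(F_1,\dots,F_{j-1},\sqrt sF_j+\sqrt{1-s}\,\mathbf Z_j,\mathbf Z_{j+1},\dots,\mathbf Z_m)$$
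equals
$$\frac1{2\sqrt s}E\Big[\alpha_j\partial_j\varphi+\sum_{i<j}\Gamma_{ji}\partial_{ij}\varphi\Big]+\frac12E[(\Gamma_{jj}-1)\partial_{jj}\varphi].$$
Apply the Cauchy–Schwarz inequality, use (3.1) for the sixth moments of $F$, and integrate over $s$. □

## 4 Gaussian and stable limits at the critical scale

**Proposition 4.1.** *Parts (i) and (ii) of Theorem 1.1 hold for $X_N=G$.*

Passing to a subsequence, we may assume that each exponent is of one of three types:

- *small:* $k\le N^{1/2-2\gamma}$, for a fixed $\gamma\in(0,1/4)$;
- *intermediate:* $k=N^{1/2+o(1)}$ and $k=o(\sqrt{N\log N})$;
- *large:* $k/\sqrt{N\log N}\to c\in(0,\infty)$.

For the first two types, $\beta_N(k)\sim\sigma_N(k)$. For a large exponent, put $\tau=k/\sqrt N$. Since $\sqrt Ne^{-x_N^2/2}=\sqrt{2\pi}\,\ell^2$, Mills' ratio gives
$$\frac{\beta_N(k)^2}{e^{\tau x_N}}\sim\frac{\sqrt{2\pi}\,\ell}{c}\,e^{(\tau-x_N)^2/2}\,\Phi(x_N-\tau)\longrightarrow\begin{cases}\infty,&c\le1,\\ 1/(c(c-1)),&c>1.\end{cases} \tag{4.1}$$
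Also, $\beta_N(k)^2$ equals $N^{(1+c^2)/2+o(1)}$ for $c\le1$, and $N^{c+o(1)}$ for $c\ge1$.

### 4.1 The eigenvalues of the real Ginibre matrix

For $z\in\mathbb C$, write $y=\operatorname{Im}z$ and $t=|z|-\sqrt N$. Put
$$\mathsf k(z,z')=e^{-(|z|^2+|z'|^2)/2}\sum_{j=0}^{N-2}\frac{(zz')^j}{j!},\qquad\vartheta(z)^2=e^{2y^2}\operatorname{erfc}(\sqrt2|y|)\le\frac C{1+|y|}.$$

The eigenvalues $\zeta$ of $\sqrt NG$ in the open upper half-plane $\mathbb H$ form a Pfaffian process. We use the following description, valid for both parities of $N$; see [BS, SW] and [RSi, Section 2]. There is a finite-rank operator $K$ with a $2\times2$ matrix kernel such that, for bounded $g$ with bounded support,
$$\Big(E\prod_\zeta(1+g(\zeta))\Big)^2=\det(I+Kg),\qquad\operatorname{Tr}(Kg)=2\int_{\mathbb H}g\rho. \tag{4.2}$$
The moduli of the four entries of $K(z,z')$ are
$$(2\pi)^{-1/2}|a-b|\,\vartheta(a)\vartheta(b)\,|\mathsf k(a,b)|,\qquad a\in\{z,\bar z\},\ b\in\{z',\bar z'\}. \tag{4.3}$$
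The intensity is $\rho=\sqrt{2\pi}\,y\,\vartheta^2\rho_0$, where $\pi\rho_0(z)=\mathsf k(z,\bar z)$ is the probability that a Gamma$(N-1)$ variable exceeds $|z|^2$. Mills' ratio, Gaussian concentration and Cramér's moderate deviation theorem give, respectively,
$$0\le\rho_0-\rho\le\frac{C\rho_0}{1+y^2},\qquad\pi\rho_0\le e^{-t_+^2},\qquad\pi\rho_0\sim\bar\Phi(2t)\ \text{ uniformly for }t\le\ell. \tag{4.4}$$

By the formula of [EKS], the intensity of the real eigenvalues at $x$ is at most $\mathsf k(x,x)/\sqrt{2\pi}$ plus half the $\chi_N$ density at $|x|$. It is therefore at most $Ce^{-t_+^2/2}$. These bounds imply that
$$\text{w.h.p., the spectral radius of }G\text{ is at most }1+\ell/\sqrt N. \tag{4.5}$$

**Lemma 4.2.** *Let $\ell\le W=N^{o(1)}$ and $A=\{z\in\mathbb H:-W\le t\le\ell\}$. On $A\times A$,*
$$|K(z,z')|\le CWe^{-t_+^2-(t'_+)^2}\mathcal L(z,z'),\qquad\mathcal L(z,z')=\frac1{1+|z-z'|}+\frac1{\sqrt{(1+y)(1+y')}}.$$
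*The operator $\mathcal L$ has norm at most $N^{o(1)}$ on $L^2(A)$.*

*Proof.* Let $a,b$ be as in (4.3), and let $\phi=\arg(ab)$. Then $\mathsf k(a,b)=\sum_{j\le N-2}c_je^{ij\phi}$, where $c_j$ is the geometric mean of the Poisson weights with parameters $|a|^2$ and $|b|^2$. This sequence is unimodal. By (4.4) and Stirling's formula,
$$\sum_jc_j+\sqrt N\max_jc_j\le Ce^{-t_+^2-(t'_+)^2}.$$
Summation by parts gives
$$|\mathsf k(a,b)|\le\frac{Ce^{-t_+^2-(t'_+)^2}}{1+\sqrt N|1-e^{i\phi}|}\le\frac{CWe^{-t_+^2-(t'_+)^2}}{1+|a-\bar b|}.$$
The kernel bound now follows from $|a-b|\le|a-\bar b|+2\sqrt{yy'}$ and $|a-\bar b|\ge|z-z'|$.

The first term of $\mathcal L$ has norm $O(W\log N)$ by Schur's test. The second has rank one and norm $\int_A(1+y)^{-1}=O(W\log N)$. □

### 4.2 Proof of Proposition 4.1

Take $\beta_j=\beta_N(k_j)$. In Steps 1–3 we assume that there are no small exponents.

*Step 1: restriction to an annulus.* Take $W=\ell^4\max(1,\sqrt N/k_1)$. The eigenvalues with $t<-W$ contribute at most $Ne^{-\ell^4}$ to each trace. W.h.p., there are at most $W^2$ real eigenvalues with $t\ge-W$, and none with $t>\sqrt\ell$. They contribute at most $N^{o(1)}$, whereas $\beta_j\ge N^{1/4-o(1)}$. Together with (4.5), this gives, for fixed $\xi\in\mathbb R^m$,
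$$\sum_j\xi_jF_j(G)=\sum_{\zeta\in A}(f_1+f_2)(\zeta)+o_P(1).$$
Here $f_1$ and $f_2$ are the sums of $2\xi_j\operatorname{Re}[(z/\sqrt N)^{k_j}]/\beta_j$ over the intermediate and the large exponents, respectively. Put $g_a=(e^{if_a}-1)\mathbf 1_A$ for $a=1,2$.

*Step 2: the limit of $\int g_2\rho_0$.* Use the coordinates $x=2t$ and $\theta=\arg z$. On $A$, up to radial factors that tend uniformly to $1$,
$$\rho_0\,d^2z=\frac{\sqrt N}2\bar\Phi(x)\,dx\,\frac{d\theta}\pi,\qquad|z/\sqrt N|^k=e^{\tau x/2}.$$
In the variable $s=x_N(x-x_N)$, the radial density tends to $e^{-s}/2$. By log-concavity of $\bar\Phi$, it is at most $Ce^{-(1+o(1))s}$.

In case (ii), the angular average of $g_2$ is expressed by the Bessel function $J_0$, and $|J_0(r)-1|\le C\min(1,r^2)$. Dominated convergence and (4.1) give
$$\int g_2\rho_0\to\frac12\int_{\mathbb R}\Big(J_0\big(2\xi\sqrt{c(c-1)}\,e^{cs/2}\big)-1\Big)e^{-s}\,ds.$$
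This is the exponent in (1.2), by the classical formula
$$\int_0^\infty(1-J_0(2r))\,r^{-\alpha-1}dr=\frac{\Gamma(1-\alpha/2)}{\alpha\,\Gamma(1+\alpha/2)},\qquad\alpha=2/c.$$

In case (i), (4.1) shows that $f_2\to0$ uniformly on $\{s\le s_0\}$, for each fixed $s_0$. The region $s>0$ therefore contributes $o(1)$. On $s\le0$, we expand $e^{if_2}$ to second order. The functions $\cos(k_j\theta)$ are centred and orthogonal on $(0,\pi)$. Moreover, integration by parts and (4.1) give
$$\sqrt N\int_{-\infty}^{x_N}e^{\tau x}\bar\Phi(x)\,dx=\frac{\sqrt N}\tau\Big(e^{\tau x_N}\bar\Phi(x_N)+e^{\tau^2/2}\Phi(x_N-\tau)\Big)\sim\beta_N(k)^2,$$
since $\sqrt N\bar\Phi(x_N)/\tau$ is bounded. Hence $\int g_2\rho_0\to-\frac12\sum\xi_j^2$, the sum running over the large exponents.

In both cases, these estimates show that $\int|g_2|^2\rho_0=O(1)$. They also show that the expected number of eigenvalues in $A$ with $s>s_0>0$ is $O(e^{-s_0/2})$. For a large $k$, the expected sum of $|\zeta/\sqrt N|^{2k}$ over those with $s\le s_0$ is $O_{s_0}(\beta_N(k)^2)$. With Step 1, we obtain
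$$\sum_{\lambda\in\operatorname{spec}G}|\lambda|^{2k}=O_P(\beta_N(k)^2)\qquad\text{for every large exponent }k. \tag{4.6}$$

*Step 3: factorization.* Since $k\ell/\sqrt N=o(\log N)$ for intermediate exponents,
$$\|g_1\|_\infty\le N^{-1/4+o(1)},\qquad\|g_1\|_{L^2(A)}\le N^{o(1)}.$$
We claim that, for some $c'>0$,
$$\int_A|g_2|^2e^{-4t_+^2}\le N^{-c'}. \tag{4.7}$$
Fix a small $\varepsilon>0$. On $t>\varepsilon\ell$, use $e^{-2t^2}\le C\ell\rho_0$ and Step 2 to get the bound $C\ell N^{-2\varepsilon^2}$. On $t\le\varepsilon\ell$, each large exponent contributes at most $N^{1/2+C\varepsilon+o(1)}/\beta_j^2$. This proves (4.7).

Set $h_1=g_1$ and $h_2=(1+g_1)g_2$, so that $1+h_1+h_2=(1+g_1)(1+g_2)$. For $g=h_1+h_2$, the determinant in (4.2) equals $\det(I+\mathcal A)$, where $\mathcal A$ has blocks $\mathcal A_{ab}=\sqrt{h_a}\,K\sqrt{h_b}$. By Lemma 4.2 and $\mathcal L\le2$,
$$\|\mathcal A_{11}\|\le N^{-1/4+o(1)},\qquad\|\mathcal A_{ab}\|_{HS}^2\le N^{o(1)}\|g_ae^{-2t_+^2}\|_{L^2(A)}\|g_be^{-2t_+^2}\|_{L^2(A)}.$$
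Put $\mathcal A'=\mathcal A_{11}\oplus0$. Then $\|\mathcal A\|\to0$ and $\|\mathcal A\|_{HS}\|\mathcal A-\mathcal A'\|_{HS}\to0$. For $n\ge2$,
$$|\operatorname{Tr}\mathcal A^n-\operatorname{Tr}\mathcal A'^n|\le n2^{2-n}\|\mathcal A\|_{HS}\|\mathcal A-\mathcal A'\|_{HS}.$$
Expand the logarithms of the two determinants. The sign of the square root in (4.2) is fixed by continuity, on scaling $g$ to zero. We obtain
$$E\prod_\zeta(1+g_1)(1+g_2)=\Big(E\prod_\zeta(1+g_1)\Big)\exp\Big(\int h_2\rho+o(1)\Big).$$
By (4.4), (4.7) and the Cauchy–Schwarz inequality, $\int h_2\rho=\int g_2\rho_0+o(1)$. The first factor on the right converges by Step 1 and Proposition 3.4. Step 2 identifies the second.

*Step 4: small exponents.* Their joint limit is given by Proposition 3.4. It remains to show that they are asymptotically independent of the others.

Successive Householder reflections conjugate $G$ to an upper Hessenberg matrix $H$ with independent entries. These are $\mathscr N(0,1/N)$ on and above the diagonal, and $H_{i+1,i}$ has the law of $\chi_{N-i}/\sqrt N$. Let $H_d$ be $H$ with its first $d$ rows and columns deleted. Its spectrum has the law of that of $\sqrt{1-d/N}\,G_{N-d}$. Take $d=\lfloor N^{1/2+\gamma}\rfloor$.

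If $k$ is not small, then $\operatorname{Tr}(H_d^k)=o_P(1)$ by (4.5). The difference $\operatorname{Tr}(H^k)-\operatorname{Tr}(H_d^k)$ is a sum over closed walks that meet $\{1,\dots,d\}$. A step decreases the index by at most one, and $k\le d$. So this difference depends only on the upper left $2d\times2d$ block of $H$.

If $k$ is small, write $\operatorname{Tr}(H^k)=\operatorname{Tr}(H_{2d}^k)+\Delta$. Any two monomials in the entries of $H$ have nonnegative covariance. Therefore
$$\operatorname{Var}\Delta\le\operatorname{Var}\operatorname{Tr}(H^k)-\operatorname{Var}\operatorname{Tr}(H_{2d}^k).$$
Since $kd/N\to0$, Proposition 3.4 shows that both traces have mean $\mu_k+o(\sqrt k)$ and variance $k+o(k)$. Hence $\Delta=o_P(\sqrt k)$. Finally, $H_{2d}$ is independent of the upper left $2d\times2d$ block. □

## 5 Matrix entries at the critical scale and proof of the limit theorems

It remains to prove (H2) for large exponents. We write $A\preceq B$ if, for every $\varepsilon>0$, w.h.p. $A\le N^\varepsilon B$ simultaneously for all values of the parameters.

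**Proposition 5.1.** *Let $k$ be a large exponent and fix $r\ge1$. For $1\le l\le k$ and $\mathbf e$ of length $r$,*
$$|Y_{l,\mathbf e}(G)|\preceq\beta_N(k)N^{-1/2-r/4}.$$

### 5.1 Conditioning on the spectrum

We use the real Schur decomposition [Ed]. The matrix $G$ is orthogonally similar to a block lower triangular matrix with diagonal blocks $D_j$. Given these blocks, the entries below them are independent $\mathscr N(0,1/N)$ variables. Each $D_j$ is either a real eigenvalue or a real $2\times2$ matrix unitarily similar to
$$\begin{pmatrix}\lambda&\eta_j\\0&\bar\lambda\end{pmatrix},\qquad\eta_j\ge0.$$
Given the spectrum, $\eta_j$ has density proportional to $\eta\,(\eta^2+4(\operatorname{Im}\lambda)^2)^{-1/2}e^{-N\eta^2/2}$. The middle factor is decreasing, so $P(\eta_j>x\mid\operatorname{spec}G)\le e^{-Nx^2/2}$.

Put
$$\kappa=\log\log N,\qquad h=\kappa\ell/\sqrt N,\qquad\delta=\ell/(\kappa\sqrt N).$$

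**Lemma 5.2.** *W.h.p., (4.5) and the following statements hold.*

(a) *All the $\eta_j$ are at most $h$.*

(b) *Each square $Q$ of the grid $h\mathbb Z^2$ that does not touch $\mathbb R$ contains at most $\frac N\pi|Q\cap\mathbb D|+C\kappa^{-1/2}Nh^2$ eigenvalues of $G$.*

(c) *The eigenvalues near $\mathbb R$ satisfy $\sum_{|\operatorname{Im}\lambda|\le h}\max(\delta,1-|\lambda|)^{-2}\le\kappa^3N$.*

*Proof.* Part (a) follows from a union bound. By the intensity bounds of Section 4.1, the sum in (c) has mean $O(Nh/\delta)=O(\kappa^2N)$, which proves (c).

For (b), let $Q\subset\mathbb H$, and let $n_Q$ be the number of eigenvalues in $Q$. By (4.4),
$$En_Q\le\tfrac N\pi|Q\cap\mathbb D|+C\sqrt Nh.$$
For $z,z'\in\sqrt NQ$, the factor $|a-b|\vartheta(a)\vartheta(b)$ in (4.3) is bounded. Also $\int_{\mathbb C}|\mathsf k(a,b)|^2d^2b\le\pi$. The restriction of $K$ to $\sqrt NQ$ thus has squared Hilbert–Schmidt norm $O(Nh^2)$.

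Combine (4.2) with the inequality $|\det(I+\mathcal A)|\le\exp(\operatorname{Re}\operatorname{Tr}\mathcal A+\frac12\|\mathcal A\|_{HS}^2)$. This gives
$$E(1+s)^{n_Q}\le\exp(sEn_Q+Cs^2Nh^2).$$
With $s=\kappa^{-1/2}$, Markov's inequality bounds the failure probability for $Q$ by $N^{-\kappa}$. By (4.5), only $O(N)$ squares need to be considered. □

Let
$$\mathcal R(z)=(z-G)^{-1},\qquad\Omega=\{1\le|z|\le2:\operatorname{dist}(z,\operatorname{spec}G)\ge\delta\},$$
and write $[\![M]\!]=\|M\|_{HS}+|\operatorname{Tr}M|$.

**Lemma 5.3.** *For $z,w\in\Omega$,*
$$[\![\mathcal R(z)^*\mathcal R(w)]\!]\preceq\frac N{\delta+|z-w|}.$$

*Proof.* Condition on the diagonal blocks, and assume the event of Lemma 5.2. Write $d=\delta+|z-w|$.

*Step 1: deterministic sums.* Let $M_j(z)=(z-D_j)^{-1}$ and $d_j(z)=\operatorname{dist}(z,\operatorname{spec}D_j)$. In the triangular basis of a $2\times2$ block,
$$M_j(z)=\begin{pmatrix}(z-\lambda)^{-1}&0\\0&(z-\bar\lambda)^{-1}\end{pmatrix}\begin{pmatrix}1&\eta_j/(z-\bar\lambda)\\0&1\end{pmatrix}.$$
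For every block, the trace norm of $M_j(z)^*M_j(w)/N$ is therefore at most
$$a_j(z,w):=\frac1N\Big(1+\frac h{d_j(z)}\Big)\Big(1+\frac h{d_j(w)}\Big)\sum_{\lambda\in\operatorname{spec}D_j}\frac1{|z-\lambda||w-\lambda|}.$$
We claim that, uniformly on $\Omega^2$,
$$\sum_ja_j(z,w)\le\log(1/d)+o(\log N). \tag{5.1}$$

The two brackets in $a_j$ are $O(\kappa^2)$. By Lemma 5.2(c), the eigenvalues with $|\operatorname{Im}\lambda|\le h$ contribute at most $\kappa^{O(1)}$. By Lemma 5.2(b), so do the other eigenvalues within distance $\kappa h$ of $\{z,\bar z,w,\bar w\}$.

For the remaining eigenvalues, the brackets are $1+o(1)$, and the summand varies by a factor $1+o(1)$ on each grid square. By Lemma 5.2(b), their contribution is at most
$$\frac{1+o(1)}\pi\int_{\mathbb D}\frac{\mathbf 1_{\{|z-\lambda|,|w-\lambda|\ge h\}}}{|z-\lambda||w-\lambda|}\,d^2\lambda+o(\log N).$$
The part of the integral with $|w-\lambda|\le2d$ is $O(1)$. On the rest,
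$$|z-\lambda|^{-1}\le|w-\lambda|^{-1}(1+2d/|w-\lambda|).$$
Since $\mathbb D$ lies in a half-disk of radius $3$ centred at $w$, the integral is at most $\pi\log(1/d)+C$. This proves (5.1).

Since $|z-\lambda|+|w-\lambda|\ge d/2$, we also have
$$\sum_ja_j(z,w)^2\le\frac{\kappa^{O(1)}}{Nd^2}\sum_j\big(a_j(z,z)+a_j(w,w)\big)\le\frac{\kappa^{O(1)}\log N}{Nd^2}. \tag{5.2}$$
In particular, $\sum_ja_j(z,z)^2\le\kappa^{O(1)}$. Note also that $a_j\le\kappa^{O(1)}/\log N$ and $2a_j(z,w)\le a_j(z,z)+a_j(w,w)$.

*Step 2: a martingale recursion.* Let $\mathbf b,\mathbf b'$ be $\mathscr N(0,I/N)$ vectors, independent of $G$, and either equal or independent. Put $P_0=1$ in the first case and $P_0=0$ in the second. In the Schur basis, let $x_j$ and $x_j'$ be the blocks of $\mathcal R(z)\mathbf b$ and $\mathcal R(w)\mathbf b'$. Define
$$P_j=P_0+\sum_{i\le j}x_i^*x_i',\qquad Q_j=1+\sum_{i\le j}|x_i|^2,\qquad Q_j'=1+\sum_{i\le j}|x_i'|^2.$$

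Forward substitution gives $x_j=M_j(z)\xi_j$ and $x_j'=M_j(w)\xi_j'$. Given the preceding block rows, the coordinate pairs $(\xi,\xi')$ of $(\xi_j,\xi_j')$ are i.i.d. centred Gaussian, with
$$E\bar\xi\xi'=P_{j-1}/N,\qquad E|\xi|^2=Q_{j-1}/N,\qquad E|\xi'|^2=Q'_{j-1}/N.$$
Fix an integer $p\ge2$. The conditional mean of $Q_j^p$ is at most $Q_{j-1}^p(1+pa_j(z,z)+Ca_j(z,z)^2)$. Hence
$$\|Q_j\|_p\le N^{o(1)}\exp\sum_{i\le j}a_i(z,z),$$
and similarly for $Q_j'$.

Moreover, $P_j=(1+t_j)P_{j-1}+\Delta_j$, where $t_j=\operatorname{Tr}(M_j(z)^*M_j(w))/N$ is deterministic under our conditioning. The $\Delta_j$ are martingale differences, and
$$|t_j|\le a_j(z,w),\qquad\|\Delta_j\|_p\le Ca_j(z,w)\big(\|Q_{j-1}\|_p\|Q'_{j-1}\|_p\big)^{1/2}.$$
The final value is $P=P_0\prod_j(1+t_j)+\sum_j\Delta_j\prod_{i>j}(1+t_i)$. Burkholder's inequality, (5.1) and (5.2) give
$$\|P\|_p\le e^{\sum a_j(z,w)}+N^{o(1)}\Big(\sum a_j(z,w)^2\Big)^{1/2}e^{\frac12\sum(a_j(z,z)+a_j(w,w))}\le\frac{N^{o(1)}}d.$$

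*Step 3: conclusion.* For equal vectors, averaging $P$ over $\mathbf b$ gives $1+\operatorname{Tr}(\mathcal R(z)^*\mathcal R(w))/N$. For independent vectors, averaging $|P|^2$ over $\mathbf b,\mathbf b'$ gives $\|\mathcal R(z)^*\mathcal R(w)\|_{HS}^2/N^2$. Jensen's and Markov's inequalities, with $p$ large, prove the claim on an $N^{-10}$-net of $\Omega$. At the net points, the case $z=w$ gives $\|\mathcal R\|\le N$. The resolvent identity then extends the claim to all of $\Omega$. □

### 5.2 Proof of Proposition 5.1

*Step 1: the contour.* Take the union of the closed squares of $\delta\mathbb Z^2$ within distance $3\delta$ of $\mathbb D\cup\operatorname{spec}G$. Let $\mathcal C$ be its oriented boundary. This cycle is symmetric under conjugation, and its points are at distance between $3\delta$ and $5\delta$ from $\mathbb D\cup\operatorname{spec}G$.

On the event (4.5), $\mathcal C$ lies in $\{1\le|z|\le1+h\}$. Its length inside any disk of radius $s\ge\delta$ is therefore $O(\kappa^2s)$. Put
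$$\omega(z,w)=\frac{N^{-1/2}}{\delta+|z-w|}\le1,\qquad\gamma(z)=N^{-1/4}+\omega(z,\bar z).$$
On $\mathcal C$, the distance from $z$ to $\{-1,1\}$ is $O(h+|z-\bar z|)$. It follows that
$$\sup_z\int_{\mathcal C}\omega(z,w)|dw|+\int_{\mathcal C}\gamma(z)^2|dz|\preceq N^{-1/2}. \tag{5.3}$$
Since $k\delta=o(\log N)$ and $\beta_N(k)^2\ge\sqrt N$, (4.6) gives
$$\int_{\mathcal C}|z|^{2k}|dz|\le C(1+5\delta)^{2k}\Big(\kappa^2+\delta\sum_\lambda|\lambda|^{2k}\Big)\preceq N^{-1/2}\beta_N(k)^2. \tag{5.4}$$

*Step 2: words in resolvents.* Let $U(z)=z\mathcal R(z)-I=z^{-1}V(1/z)$. On $\Omega$,
$$\|U(z)\|_{HS}\preceq N^{3/4},\qquad|\operatorname{Tr}U(z)|\preceq N^{1/2}. \tag{5.5}$$
The first bound follows from Lemma 5.3. The second holds at the point $(1+h)z$ by Lemma 3.3. By (4.5) and (5.1), moving from that point to $z$ changes the trace by at most $Ch\sum_\lambda|z-\lambda|^{-2}\le ChN\log N$.

Now let $z,w\in\mathcal C$. Lemma 5.3, applied to $G$ and to $G^T$, together with (5.5), gives
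$$[\![U(z)^TU(w)]\!]+[\![U(z)U(w)^T]\!]\preceq N^{3/2}\omega(\bar z,w). \tag{5.6}$$
Also, $U(z)U(w)=(wU(w)-zU(z))/(z-w)$. By (5.5), and Cauchy's inequality when $|z-w|\le\delta$,
$$[\![U(z)U(w)]\!]\preceq N^{5/4}\omega(z,w). \tag{5.7}$$

Consider a product $\Pi(z,w)$ of traces of words. Suppose it has in total $r$ letters from $\{U(z),U(z)^T\}$ and $r$ letters from $\{U(w),U(w)^T\}$. We claim that
$$|\Pi(z,w)|\preceq N^{3r/2}\big(\omega(z,w)+\omega(\bar z,w)+\gamma(z)\gamma(w)\big). \tag{5.8}$$
Indeed, the trace of a word of length at least two is bounded by $[\![\cdot]\!]$ of any two adjacent letters, times the Hilbert–Schmidt norms of the others. If some word contains both variables, apply (5.6) or (5.7) to an adjacent mixed pair. Otherwise, (5.5)–(5.7) gain a factor $\gamma(z)$ from a word in $z$, and a factor $\gamma(w)$ from a word in $w$.

*Step 3: contractions.* The numbers $Y_{l,\mathbf e}(G)$ are the entries of the real tensor
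$$\mathcal T=\frac1{2\pi i}\oint_{\mathcal C}z^{l-1}U(z)^{\otimes r}dz,$$
which has $2r$ indices. Let $\mathcal T'$ be obtained from $\mathcal T$ by contracting any collection, possibly empty, of disjoint pairs of indices. Then $\|\mathcal T'\|_{HS}^2$ is a constant times the double contour integral of $(zw)^{l-1}\Pi(z,w)$, for some $\Pi$ as in Step 2. By (5.8), Schur's test, the Cauchy–Schwarz inequality, (5.3) and (5.4),
$$\|\mathcal T'\|_{HS}^2\preceq N^{3r/2-1}\beta_N(k)^2. \tag{5.9}$$

Let $O$ be an independent Haar orthogonal matrix, so that $OGO^T$ has the law of $G$. The Weingarten formula [CS] states that
$$E\prod_{a=1}^{2n}O_{i_aj_a}=\sum_{\pi,\pi'}\delta_\pi(\mathbf i)\,\delta_{\pi'}(\mathbf j)\operatorname{Wg}(\pi,\pi'),\qquad|\operatorname{Wg}|\le C_nN^{-n}.$$
Here $\pi,\pi'$ run over pairings, and $\delta_\pi$ requires paired indices to be equal.

Thus $E_O[Y_{l,\mathbf e}(OGO^T)^{2p}]$ is a combination of boundedly many full contractions of $2p$ copies of $\mathcal T$, with coefficients $O(N^{-2pr})$. In each of them, first perform the contractions within the copies. Then apply the Cauchy–Schwarz inequality to those between copies. This gives
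$$\big(E_O[Y_{l,\mathbf e}(OGO^T)^{2p}]\big)^{1/(2p)}\le CN^{-r}\max_{\mathcal T'}\|\mathcal T'\|_{HS}.$$
We conclude by (5.9), Markov's inequality with $p$ large, and a union bound over $l$ and $\mathbf e$. □

### 5.3 Proofs of Theorem 1.1(i)–(ii) and Corollary 1.3

*Proof of Theorem 1.1(i)–(ii).* Pass to a subsequence as in Section 4, and take $\beta_j=\beta_N(k_j)$. Condition (H1) follows from Lemma 3.3. Condition (H2) follows from (3.1) for small and intermediate exponents, and from Proposition 5.1 for large ones. Theorem 2.1 therefore transfers Proposition 4.1 to $X_N$. □

*Proof of Corollary 1.3.* We may assume that $k/\sqrt{N\log N}\to c\in[0,\infty]$. Since $x_N-\ell\to0$, we have $\beta_N(k)^2/\sigma_N(k)^2\to\Phi(-s)$. Theorem 1.1 settles the case $c<\infty$.

If $c=\infty$, apply Theorem 2.1 with the single exponent $\lfloor\sqrt{N\log N}\rfloor$. W.h.p., the spectral radius of $X_N$ is at most $e^{C\ell/\sqrt N}$. With $\tau=k/\sqrt N$, this gives $|\operatorname{Tr}(X_N^k)|\le Ne^{C\ell\tau}$, whereas $\sigma_N(k)\ge e^{\tau^2/5}$. The limit is zero, as required. □

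## 6 The optimal rate: proof of Theorem 1.1(iii)

### 6.1 The upper bound

We use Section 2 with $\beta_j=\sigma_N(k_j)$, $\varepsilon=10^{-3}$ and $u=N^{4\varepsilon}v$. Since all moments are finite, we can take $q\ge24$ so large that $N^2T^{-q}\le N^{-10}$. By Section 3.1, $P(\Lambda(G)>1)=O(N^{-10})$.

*Step 1: the cut-off is rarely active.* Let $\pi_j=\sup_sP(\Lambda(M^s)>j)$ for $j\ge1$. Take $f=\chi(\Psi)\in[0,1]$, equal to $1$ for $\Lambda\le j+\frac12$ and to $0$ for $\Lambda\ge j+1$. If $\Lambda(M^s)\le j$, then by (S) the function $f$ is constant on every segment containing $M^s$. Hence (2.5) and (2.6) give
$$\pi_{j+1}\le C_j\big(N^{-10}+N^{-3\varepsilon}\pi_j\big).$$
After a bounded number of iterations, $\pi_K=O(N^{-10})$ for a constant $K$. The same argument applies if some entries are kept Gaussian during the interpolation.

*Step 2: moments of the derivatives.* Fix $c,d$ and put $I=\{c,d\}$. Let $H$ be one of the quantities
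$$(k_j/\beta_j)\,v^{-r}\,Y_{k_j-n,\mathbf e},\qquad\mathbf e=((d,c),\dots,(d,c)),\quad1\le r\le n\le3.$$
Each is a control variable multiplied by at most $N^{15\varepsilon}$. By (3.1), $EH(G)^6\le C$.

Let $\tilde M^s$ be the interpolation in which the entries in $I\times I$ stay Gaussian. Apply (2.6) to $f=H^6\chi(\Psi)$, with a cut-off equal to $1$ for $\Lambda\le K+2$ and to $0$ for $\Lambda\ge K+3$. By Step 1, the terms in which $\chi$ is differentiated are $o(1)$. So is the last term of (2.6). Only entries with $\nu\le1$ are interpolated, so the remaining terms are at most
$$CN^{90\varepsilon}(N^2\theta_0^3+N\theta_1^3)\le CN^{105\varepsilon-1/4}=o(1).$$
Therefore
$$E\big[H(\tilde M^s)^6\,\mathbf 1_{\{\Lambda(\tilde M^s)\le K+2\}}\big]\le C. \tag{6.1}$$

*Step 3: the entries in $I\times I$.* Freeze the other entries of $M^s$, and view $H$ as a function of $\mathbf x=(x_{ab})_{a,b\in I}$. Let $\mathcal B$ be the event that the cube $[-T,T]^{I\times I}$ contains a point with $\Lambda\le K+1$. On $\mathcal B$, property (S) gives $\Lambda\le K+2$ on the whole cube.

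By (2.4), each derivative brings a factor $N^{-1/2}$, increases $n$ by one, and changes $r$ by at most one. By (2.2), the eighth derivatives of $H$ are thus $O(N^{15\varepsilon}\theta_2^8)$ on the cube. Since $T\theta_2=N^{-2\varepsilon}$, the function $H$ is within $o(1)$ of its Taylor polynomial of degree seven there. Equivalence of norms on polynomials of bounded degree gives, on $\mathcal B$ and throughout the cube,
$$|H(\mathbf x)|\le C(1+|\mathbf x|)^7H^*,\qquad H^*=\mathbf 1_{\mathcal B}\big(1+\|H\|_{L^6([-1,1]^{I\times I})}\big). \tag{6.2}$$
The variable $H^*$ is independent of the entries in $I\times I$. By (6.1), $E(H^*)^6\le C$.

*Step 4: comparison.* Apply (2.6) to $f=\varphi(F)\chi(\Psi)$, with a cut-off equal to $1$ for $\Lambda\le K+\frac12$ and to $0$ for $\Lambda\ge K+1$. Removing the cut-off at the endpoints costs $O(N^{-10})$. The terms in which $\chi$ is differentiated cost $O(N^{-8})$, as does the event that some $|x_{ab}|$ exceeds $T$.

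For $1\le i\le3$, formula (2.4) gives
$$|\partial_{cd}^iF_j|\le C(v/\sqrt N)^i\sum|H|\quad(c\ne d),\qquad|\partial_{cc}^iF_j|\le CN^{-i/2}\Big(v\sum|H|+\mathbf 1_{\{k_j=i\}}\Big).$$
By (6.2), the off-diagonal entries contribute at most $CN^2(v/\sqrt N)^3=Ck_m^{3/2}/N$. The diagonal entries contribute at most $CN^{-1/2}$. This is enough if $k_1=1$.

Suppose that $k_1\ge2$. Then each term of $\partial_{cc}^3\varphi(F)$ has an additional factor $v$, except the term $\partial_{cc}^3F_j$ with $k_j=3$. If that exponent occurs, run the comparison with $F_j-\beta_j^{-1}\sum_aM_{aa}^3$ in place of $F_j$. This removes the exceptional term. For $i=1,2$, it changes $\partial_{cc}^iF_j$ by at most $CN^{-i/2}v(1+|x_{cc}|)^2$.

In $L^2$, the sum $\sum_aM_{aa}^3$ is $O(1/N)$ for $G$, and $E(X^3)/\sqrt N+O(1/N)$ for $X_N$. This produces the centring $\tilde\mu_3$. The diagonal contribution is now at most $CN^{-1/2}v=C\sqrt{k_m}/N$.

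Combining this comparison with Proposition 3.4 proves (1.3). □

### 6.2 The lower bounds

If $k_1=1$, expanding the characteristic function of $X$ gives
$$E\sin\big(\operatorname{Tr}(X_N)/\sigma_N(1)\big)=-\frac{e^{-1/2}E(X^3)}{6\sqrt N}+O(1/N).$$
So the second term of (1.3) is attained when $E(X^3)\ne0$.

Now take Gaussian entries and the exponents $(k,2k)$, with $2k\le L\sqrt N$. Joint cumulants of traces are sums of positive Wick weights. Also $E\operatorname{Tr}(G^l)\ge\mu_l$, because for even $l$ the pairing of opposite edges has weight one. Hence $E[F_1^2F_2]$ is at least the corresponding third cumulant.

Cut the cycle of length $2k$ into two arcs of length $k$, and glue one arc to each cycle of length $k$. This gives $2k^3$ connected pairings, each of weight $1/N$. Since $\sigma_N(2k)^2\le Ck$, we get
$$E[F_1^2F_2]\ge c_Lk^{3/2}/N$$
for some $c_L>0$, whereas $E[\mathbf Z_1^2\mathbf Z_2]=0$.

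Let $\varphi(x)=x_1^2x_2\,\chi(x/A)$, where $\chi$ is smooth, compactly supported, and equal to one near the origin. Then $\|x_1^2x_2-\varphi\|_*\le C/A$. Apply Proposition 3.4 to this difference. For $A$ large, depending only on $L$,
$$E\varphi(F(G))-E\varphi(\mathbf Z)\ge\tfrac12c_Lk^{3/2}/N.$$
This completes the proof of Theorem 1.1. □
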